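# A short proof that polyline simplification has cubic complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Ray Chaudhury proved that optimal polyline simplification under the global Fréchet distance takes cubic time. They also proved a matching conditional lower bound in high-dimensional $L_p$ for $1\le p<\infty$, $p\ne2$. We give short, self-contained proofs of both results. The algorithm rests on the observation that each vertex needs only $2n$ candidate partners on the input curve, after which one sliding-window loop suffices. The lower bound rests on a fixed seven-coordinate integer gadget, verified by a four-line table.

## 1. Statement and previous work

A polyline $P=(v_0,\dots,v_n)$ in $(\mathbb R^d,\|\cdot\|_p)$ is the map $P:[0,n]\to\mathbb R^d$ that has $P(j)=v_j$ and is affine between consecutive integers. We call its argument *time* and write $P[s,t]$ for its restriction to $[s,t]$. A *simplification* is a polyline $Q=(v_{i_0},\dots,v_{i_m})$ with $0=i_0<\dots<i_m=n$.

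Fix $\delta>0$, and call two points *close* if their distance is at most $\delta$. Two polylines have Fréchet distance at most $\delta$ exactly when they admit a *$\delta$-traversal*: two points move along them from start to end, continuously and never backwards, and always stay close [2].

The task is to find a simplification with the fewest vertices under one of three requirements.

- **Global-Fréchet:** $P$ and $Q$ admit a $\delta$-traversal.
- **Local-Fréchet:** each edge $v_iv_k$ of $Q$ admits a $\delta$-traversal with $P[i,k]$.
- **Local-Hausdorff:** for each edge $v_iv_k$ of $Q$, every point of $P[i,k]$ is within $\delta$ of that edge.

As in [5], we work on a real RAM that can intersect a segment with a ball in time $\operatorname{poly}(d)$. We call this operation an *interval query*, since by convexity the intersection is a closed interval, possibly empty.

For $a,b,c\in\{0,1\}^d$, put $\langle a,b,c\rangle=\sum_j a_jb_jc_j$. The problem **∀∀∃-OV** takes sets $A,B,C\subseteq\{0,1\}^d$ of size $n$. It asks whether for all $a\in A$ and $b\in B$ there is $c\in C$ with $\langle a,b,c\rangle=0$. The *∀∀∃-OV hypothesis* says that it has no $O(n^{3-\varepsilon}\operatorname{poly}(d))$-time algorithm for any $\varepsilon>0$.

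We prove both main theorems of [5].

**Theorem A.** In any norm, an optimal Global-Fréchet simplification can be computed with $O(n^3)$ interval queries and $O(n^3)$ further operations.

**Theorem B.** Fix $p\in[1,\infty)$ with $p\neq2$. From a ∀∀∃-OV instance one can construct, in time $O(nd)$, a number $\delta$ and a polyline with $3n+2$ vertices in $(\mathbb R^{7d+2},\|\cdot\|_p)$ with the following property. Under each of the three requirements, a simplification with at most four vertices exists if and only if the instance is a no-instance.

Consequently, under the ∀∀∃-OV hypothesis, none of the three problems has an $O(n^{3-\varepsilon}\operatorname{poly}(d))$-time algorithm.

Several other fine-grained hypotheses were refuted in 2026 (see [8]). The reduction in Theorem B is unconditional.

### Previous work

The local problems have cubic algorithms due to Imai and Iri [11] and Godau [9]. For Global-Fréchet, van Kreveld, Löffler and Wiratma [13] obtained $O(kn^5)$ time, where $k$ is the output size. I know of two cubic algorithms.

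- Bringmann and Ray Chaudhury [5] fill a table indexed by a size, a vertex and an edge. They split its recurrence into two cases. One case needs an auxiliary table and a separate problem, Cell Reachability, which they solve by maintaining a trade-off between cost and position.
- Van de Kerkhof et al. [12] use $O(n^2)$ "elementary intervals" per vertex to get an $O(n^4)$ algorithm. They accelerate it to $O(n^3)$ with an insight from [5], and need less space than [5].

Abdullahad and Storandt [1] give a recent theoretical and experimental study of the problem.

The lower bound of [5] builds on a quadratic bound of Buchin et al. [6]. It uses a nine-coordinate gadget with five parameters tuned to $p$, and then verifies six geometric properties. I know of no other proof.

### What is new

1. **Linearly many states per vertex (Lemma 2).** This removes the size index, the elementary intervals, the case split and Cell Reachability. What remains is one table of size $O(n^2)$ with one update rule.
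2. **A gadget with nothing to tune (Lemma 3).** One integer gadget serves all $p<2$, and its translate by the all-ones vector serves all $p>2$. The rest of the reduction is checked directly.

I reuse several known ideas. Lemma 1 is the standard criterion for matching a curve to a segment [2, 10]. Shortcutting a subcurve that is matched to a single segment is also standard (see, e.g., [7]). The sliding-window minimum is folklore, and related lists appear in [3, 5]. The three-cluster layout of the hard curve comes from [5, 6]. Everything needed from these ideas is proved below.

Section 4 is a separate, brief explanation of why $p=2$ is excluded.

Both proofs use the following consequence of the convexity of the norm.

**Interpolation.** If two points move linearly and are close at the start and at the end, then they are close throughout.

## 2. Proof of Theorem A

A *state* is a pair $(i,t)$ such that $v_i$ is close to $P(t)$. There is a *link* from state $(i,s)$ to state $(k,t)$ if $i<k$, $s\le t$, and the segment $v_iv_k$ admits a $\delta$-traversal with $P[s,t]$. A *chain* is a path of links from $(0,0)$ to $(n,n)$.

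Cutting a $\delta$-traversal of $P$ and $Q$ at the vertices of $Q$ gives a chain with one state per vertex. Conversely, concatenating the traversals along a chain gives a Global-Fréchet simplification. So we must find a shortest chain.

### Recognising links

Fix $i<k$. For a time $x$, let
$$[\ell(x),r(x)]=\{\lambda\in[0,1] : (1-\lambda)v_i+\lambda v_k\text{ is close to }P(x)\}.$$
If this set is empty, put $\ell(x)=1$ and $r(x)=0$. Call a finite set $S$ of times *good* (for $i,k$) if
$$\ell(x)\le r(y)\qquad\text{for all }x\le y\text{ in }S.$$
Subsets of good sets are good.

**Lemma 1.** Let $(i,s)$ and $(k,t)$ be states with $i<k$ and $s\le t$. Let $S$ be any finite subset of $[s,t]$ that contains all integers strictly between $s$ and $t$. The two states are linked if and only if $S$ is good.

*Proof.* A $\delta$-traversal pairs each $x\in S$ with a position $\lambda_x\in[\ell(x),r(x)]$, nondecreasing in $x$. Hence $\ell(x)\le\lambda_x\le\lambda_y\le r(y)$ for $x\le y$.

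Conversely, let $S$ be good. For $y\in S$, the number $\lambda_y=\max\{\ell(x):x\in S,\ x\le y\}$ is nondecreasing in $y$ and lies in $[\ell(y),r(y)]$. Move linearly through the (time, position) pairs $(s,0)$, then $(y,\lambda_y)$ for $y\in S$ in order, then $(t,1)$. Since $P$ is affine between consecutive times of this list, interpolation shows that this is a $\delta$-traversal. ∎

### Few states suffice

For each $j=1,\dots,n$, take the first and the last time in $[j-1,j]$ at which $P$ is close to $v_i$, if there are any. Let $T_i$ be the set of all these times. Then $|T_i|\le2n$, and $n$ interval queries produce $T_i$ in sorted order.

**Lemma 2.** Some shortest chain uses only states $(i,t)$ with $t\in T_i$.

*Proof.* Take a shortest chain. Its states with integer times, including its two ends, already have the required form.

At most two of its states have their times in a given open interval $(j-1,j)$. Otherwise three consecutive states do. The first and third are then linked, by Lemma 1 with $S=\emptyset$, and the second could be deleted.

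For each $j$, move the first of these states to the earliest time in $[j-1,j]$ at which $P$ is close to its vertex. Move the second, if there is one, to the latest such time for its vertex. All states now have the required form.

Two times in the same open interval only move apart, and no time moves past an integer. So the times remain in order, and the set of integers strictly between two consecutive times can only shrink. That set was good by Lemma 1, so it stays good. By Lemma 1 again, every link survives. ∎

### The algorithm

For $t\in T_k$ we compute $D(k,t)$, the least number of states on a path of links from $(0,0)$ to $(k,t)$ that uses only the states allowed by Lemma 2. Initially $D(0,0)=1$ and all other entries are $\infty$. We read $D(i,s)$ as $\infty$ when $s\notin T_i$, and we put $\max\emptyset=-\infty$ and $\min\emptyset=\infty$.

```
for k = 1..n, for i = 0..k-1:
    W := empty queue
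    for t in T_i ∪ T_k ∪ {0,...,n}, in increasing order:
        append t to W
        while max{ ℓ(x) : x in W } > r(t):  remove the oldest element of W
        if t in T_k:  D(k,t) := min( D(k,t), 1 + min{ D(i,s) : s in W } )
```

**Correctness.** We claim that after the while loop, $W$ is the longest good suffix of the list of times scanned so far. By induction, every good suffix lies within the old $W$ followed by $t$. Since the old $W$ is good, such a suffix is good exactly when all its elements $x$ satisfy $\ell(x)\le r(t)$. The while loop finds the longest suffix with this property, which proves the claim.

By Lemma 1, for $s\in T_i$ and $t\in T_k$ there is therefore a link from $(i,s)$ to $(k,t)$ exactly when $s\in W$. So the last line relaxes precisely the links into $(k,t)$ from states of $v_i$. Row $i$ of the table is already final, because $i<k$. By Lemma 2, $D(n,n)$ is the optimal size. Storing a minimiser with each entry recovers the simplification.

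**Running time.** For each pair $i<k$ we merge three sorted lists and scan at most $5n+1$ times. Each time costs one interval query, enters $W$ once, and leaves it at most once.

The minimum of a key over a queue takes constant amortised time to maintain. Keep a list of the elements whose key is smaller than all later keys; its first element has the minimum key. Before appending a new element, delete from the back of the list all elements whose key is at least the new key. When an element leaves the queue, delete it from the front of the list if it is there. Each element is inserted once and deleted at most once.

We do this for the keys $D(i,\cdot)$ and $-\ell(\cdot)$. Each pair then costs $O(n)$, and the total is $O(n^3)$. ∎

## 3. Proof of Theorem B

### The gadget

**Lemma 3.** For $p\in[1,\infty)$ with $p\ne2$, there are an affine map $h:\mathbb R^3\to\mathbb R^7$ and constants $\beta>\gamma>0$ such that
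$$\|h(x,y,z)\|_p^p=\beta-\gamma\,xyz\qquad\text{for all }x,y,z\in\{0,1\}.$$
Each variable occurs in exactly four coordinates of $h$, with coefficient $\pm1$.

*Proof.* Let
$$g(x,y,z)=(x+y+z-1,\ \ x-y,\ y-z,\ z-x,\ \ 1-x,\ 1-y,\ 1-z).$$
A cyclic shift of $(x,y,z)$ only permutes the coordinates of $g$, so four cases cover all inputs.

| $(x,y,z)$ | $g(x,y,z)$ |
|---|---|
| $(0,0,0)$ | $(-1,0,0,0,1,1,1)$ |
| $(1,0,0)$ | $(0,1,0,-1,0,1,1)$ |
| $(1,1,0)$ | $(1,0,1,-1,0,0,1)$ |
| $(1,1,1)$ | $(2,0,0,0,0,0,0)$ |

The first three vectors are permutations of one another.

- For $p<2$, take $h=g$. Then $\|h\|_p^p$ is $4$ if $xyz=0$, and $2^p$ if $xyz=1$.
- For $p>2$, take $h=g-(1,\dots,1)$. Then $\|h\|_p^p$ is $2^p+3$ if $xyz=0$, and $7$ if $xyz=1$.

In both cases the second value is positive, and is smaller than the first by $\gamma=|2^p-4|>0$. ∎

### The curve

Let $H(a,b,c)\in\mathbb R^{7d}$ be the concatenation of $h(a_j,b_j,c_j)$ for $j=1,\dots,d$. Since $H$ is affine, we can write
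$$H(a,b,c)=X(a)+Y(b)-Z(c)$$
with $X,Y$ linear and $Z$ affine. Flipping one input bit moves the value of $X$, $Y$ or $Z$ by distance $4^{1/p}\le4$. So each of these maps sends $\{0,1\}^d$ to a set of diameter at most $4d$. In particular $\|X(a)\|_p\le 4d$ and $\|Y(b)\|_p\le4d$.

Put
$$R=8d,\qquad \Delta=(R^p+\beta d)^{1/p},\qquad \delta=(\Delta^p-\gamma)^{1/p},\qquad L=\frac{2\delta\Delta}{\Delta-\delta}.$$
Then
$$R\le\delta<\Delta,\qquad L>2\delta,\qquad \delta+\delta R/L<\Delta.$$

For $a\in A$, $b\in B$ and $c\in C$, define points of $\mathbb R\times\mathbb R\times\mathbb R^{7d}$ by
$$\tilde a=(-L,0,2X(a)),\qquad \tilde b=(L,0,2Y(b)),\qquad \tilde c=(0,-R,Z(c)),$$
and let $o=(0,L,\mathbf 0)$. Each of the resulting clusters $\tilde A,\tilde B,\tilde C$ has diameter at most $R\le\delta$. The polyline is
$$P=(o,\ \tilde A,\ \tilde C,\ \tilde B,\ o),$$
with each cluster listed in any order. It is constructed in time $O(nd)$.

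The midpoint $m$ of the segment $\tilde a\tilde b$ satisfies $m-\tilde c=(0,R,H(a,b,c))$. Lemma 3 therefore gives
$$\|m-\tilde c\|_p^p=\Delta^p-\gamma\langle a,b,c\rangle. \tag{1}$$

### A no-instance gives four vertices

Suppose $a\in A$ and $b\in B$ satisfy $\langle a,b,c\rangle\ge1$ for all $c\in C$. Take $Q=(o,\tilde a,\tilde b,o)$. Pair the ends of $P$ with the ends of $Q$, all of $\tilde A$ with $\tilde a$, all of $\tilde C$ with $m$, and all of $\tilde B$ with $\tilde b$.

Paired points are close, by the diameter bound and (1). The partners of consecutive vertices of $P$ lie in order on a common edge of $Q$. Interpolation thus gives a $\delta$-traversal, and this traversal pairs every vertex of $Q$ with itself. Hence $Q$ meets all three requirements.

### Four vertices give a no-instance

Suppose $Q$ has at most four vertices and meets one of the three requirements. In each case, every vertex of $P$ is close to some point of $Q$.

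Only the vertices in $\tilde A$ have a negative first coordinate, and that coordinate is $-L<-\delta$. So $Q$ must use one of them. Likewise it must use a vertex of $\tilde B$. Thus $Q=(o,\tilde a,\tilde b,o)$ for some $a\in A$ and $b\in B$.

Fix $c\in C$. A point $q$ on the edge $o\tilde a$ or $\tilde bo$ has $|q_1|+q_2=L$. Its distance from $\tilde c$ is therefore at least $\max(|q_1|,q_2+R)\ge L/2>\delta$. So $\tilde c$ is close to a point of the middle edge, say
$$q=m+\tau\,(L,\,0,\,Y(b)-X(a)),\qquad |\tau|\le 1.$$

The first coordinate of $q-\tilde c$ is $\tau L$, so $|\tau|\le\delta/L$. The first coordinate of $m-\tilde c$ is zero. The triangle inequality in the remaining coordinates gives
$$\|m-\tilde c\|_p\le\delta+|\tau|\,\|Y(b)-X(a)\|_p\le\delta+\delta R/L<\Delta.$$
By (1), $\langle a,b,c\rangle\ne0$. This holds for every $c\in C$, so the instance is a no-instance. ∎

## 4. A remark on $p=2$

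This section is not needed for Theorems A and B. The paper [5] leaves the Euclidean case open. For Local-Hausdorff, an elementary fact about tangent lengths reduces that case to a single $(\min,+)$ matrix product.

**Proposition 4.** For $p=2$, Local-Hausdorff simplification reduces in time $O(n^2d)$ to one $(\min,+)$-product of real $(n+1)\times(n+1)$ matrices.

*Proof.* Put $w(u,v)=-\infty$ if $u$ and $v$ are close, and $w(u,v)=\sqrt{\|u-v\|_2^2-\delta^2}$ otherwise. We claim that for any points $a,b,c$,
$$c\text{ is within }\delta\text{ of the segment }ab\iff w(a,c)+w(c,b)\le\|a-b\|_2.$$

If $c$ is close to $a$ or $b$, both sides hold. Otherwise choose planar coordinates $a=(0,0)$, $b=(e,0)$, $c=(x,y)$ with $e\ge0$, and let $\kappa=y^2-\delta^2$. Then $w(a,c)^2=x^2+\kappa$ and $w(c,b)^2=(e-x)^2+\kappa$.

- If $0\le x\le e$, both sides are equivalent to $\kappa\le0$.
- If $x>e$, the nearest point of the segment is $b$, so the left side fails. The right side fails because $w(a,c)^2\ge w(c,b)^2+e^2>e^2$.
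- The case $x<0$ is symmetric.

Let $M_{ij}=w(v_i,v_j)$ for $i<j$, and $M_{ij}=-\infty$ otherwise. The $\delta$-neighbourhood of a segment is convex, so the edge $v_iv_k$ is allowed exactly when $\max_j(M_{ij}+M_{jk})\le\|v_i-v_k\|_2$. Here $-\infty$ may be replaced by minus the diameter of $P$. The $(\min,+)$-product of $-M$ with itself thus identifies all allowed edges. Breadth-first search then finds an optimal simplification. ∎

Alman and Vassilevska Williams [4, Theorem 35] compute the $(\min,+)$-product of real $n\times n$ matrices by a Las Vegas algorithm in expected time $O(n^{2.998})$. Euclidean Local-Hausdorff simplification therefore takes expected time $O(n^{2.998}+n^2d)$. Extending Theorem B to $p=2$ would consequently give a truly subcubic randomised algorithm for ∀∀∃-OV.
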